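\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\vskip 5mm }
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newcommand{\zz}{{\bf Z}}
\newcommand{\rr}{{\bf R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{center}
{\Large\bf Valuations on polytopes with a fixed normal fan}\\
\vskip 5mm
{}
\end{center}
\vskip 4mm
\tableofcontents

\subsection{Introduction}
One can say in two ways that a function on a family $S$ of polytopes behaves like a measure. The first is to require the inclusion-exclusion formula for some class of decompositions: (a) cuts by a hyperplane, (b) polyhedral subdivisions, (c) unions of two polytopes or (d) arbitrary finite unions. These conditions are geometric and can often be checked directly. The second is to require that (e) the function respects all linear relations between the indicator functions of members of $S$. This condition is the one that connects valuations with the polytope algebra and with the $K$-theory of toric varieties. The implications
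\begin{equation}\label{obvious}
(e)\Rightarrow(d),\qquad (d)\Rightarrow(b)\Rightarrow(a),\qquad (d)\Rightarrow(c)\Rightarrow(a)
\end{equation}
hold for any family.

For large families they can be reversed. The five conditions are equivalent for the family of all polytopes by the work of Volland \cite{Vol} and Sallee \cite{Sal}, and for the family of all lattice polytopes by a theorem of McMullen \cite{McM}. Groemer \cite{Gro} showed that (d) implies (e) when $S$ is closed under intersections. Derksen and Fink \cite{DF} proved that (b) implies (e) for extended generalized permutohedra, which are not closed under intersections. Functions satisfying (e) in the other Coxeter types are described in \cite{ESS}. Eur, Huh and Larson asked how the five conditions are related when $S$ consists of all polytopes, or all lattice polytopes, whose normal fans coarsen a fixed complete rational fan, possibly smooth or projective \cite[Question A.3]{EHL}.

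We answer this question. Theorem \ref{main} says that, both for arbitrary and for lattice polytopes, no implications hold other than those which follow from (\ref{obvious}), even when the fan is smooth and projective. In particular there is a smooth projective toric threefold for which the full inclusion-exclusion principle does not generate the linear relations between the polytopes of nef divisors.

Two of the four examples needed for the proof are toric surfaces and are elementary. The third, which satisfies (c) but not (b), is constructed in Section \ref{sec3} on a toric bundle over the projective plane. The fourth, which satisfies (d) but not (e), is constructed in Section \ref{sec4}. We find a smooth projective fan whose polytopes are all either points or close to homothetic copies of the octahedron. A degree argument then shows that whenever such a polytope is covered by members of $S$ with all intersections in $S$, its interior is covered by their interiors. The fan is a perturbation of a triangulated cube, which is a familiar source of non-projective fans \cite[\S 3.4]{Ful}. Smooth projective toric varieties with the weaker property that all non-trivial nef line bundles are big were found by Fujino and Sato \cite{FS}.

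We do not classify the individual fans for which two given conditions agree, but in Section \ref{sec5} we treat the smooth fans of hyperplane arrangements. For these the conditions (b)--(e) are equivalent. Condition (a) is strictly weaker already for generalized permutohedra.

\subsection{Valuations and support functions}
We identify $\rr^n$ with its dual by the standard scalar product and write $e_i$ for the standard basis. Polytopes are non-empty. The indicator function of $P$ is $[P]$ and its support function is $h_P(u)=\max_{x\in P}\la u,x\ra$. The tangent cone of $P$ at $x\in P$ is $\cone(P-x)$, and the normal cone is the set of $u$ which are non-positive on the tangent cone.

Let $\Sigma$ be a complete rational fan. Denote by $S(\Sigma)$ the set of polytopes whose normal fans coarsen $\Sigma$, that is, those for which $h_P$ is linear on each cone of $\Sigma$. Denote by $S_{\zz}(\Sigma)$ the subset of lattice polytopes, and let $S$ be either of these sets. A {\em cover} is an expression $P=P_1\cup\dots\cup P_m$ in which $P$ and all the non-empty intersections $P_J=\bigcap_{j\in J}P_j$, for $J\ne\emptyset$, belong to $S$. It is a {\em subdivision} if the $P_i$ are the maximal cells of a polyhedral complex. The conditions of \cite[Appendix A]{EHL} are as follows.

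\begin{definition}
Let $f$ be a function from $S\cup\{\emptyset\}$ to an abelian group with $f(\emptyset)=0$. We say that $f$ satisfies (a), (b), (c) or (d) if
\begin{equation}\label{ie}
f(P)=\sum_{J\neq\emptyset}(-1)^{|J|-1}f(P_J)
\end{equation}
holds, respectively, for
\begin{enumerate}
\item[(a)] the covers $P=(P\cap H^+)\cup(P\cap H^-)$, where $H^{\pm}$ are the closed half-spaces bounded by a hyperplane
\item[(b)] all subdivisions
\item[(c)] all covers with $m=2$
\item[(d)] all covers.
\end{enumerate}
We say that $f$ satisfies (e) if $\sum a_kf(P_k)=0$ whenever $\sum a_k[P_k]=0$ with $a_k\in\zz$ and $P_k\in S$.
\end{definition}

All our examples are integer valued functions on $S(\Sigma)$, and each failure of a condition is exhibited on lattice polytopes. They therefore apply to both choices of $S$.

For an abelian group or monoid $L$ we write $t^h$, $h\in L$, for the basis of $\zz[L]$. Let $\chi$ be the Euler characteristic with compact supports. It is a homomorphism on the group generated by the indicator functions of polyhedra. It equals $1$ on polytopes, $0$ on non-zero pointed closed cones and $(-1)^n$ on non-empty open convex polyhedra in $\rr^n$. The next lemma is well known (see \cite{Law}, \cite{KP}).

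\begin{lemma}\label{crit}
For polytopes $P_k$ and integers $a_k$ one has $\sum a_k[P_k]=0$ if and only if $\sum a_kt^{h_{P_k}(u)}=0$ in $\zz[\rr]$ for all $u$.
\end{lemma}
\begin{proof}
Restrict the first relation to the half-space $\la u,x\ra\ge s$ and apply $\chi$. We find that the sum of the $a_k$ with $h_{P_k}(u)\ge s$ is zero for each $s$, which is the second relation. Conversely, the second relation implies that $\sum a_k=0$ and that for each $x$ one has $\sum a_k[U_k]=0$, where $U_k=\{u: h_{P_k}(u)<\la u,x\ra\}$. The set $U_k$ is an open convex polyhedron which is empty exactly when $x\in P_k$. Applying $\chi$ we get $\sum a_k[P_k](x)=0$.
\end{proof}

\begin{cor}\label{strong}
The following functions on $S$ satisfy (e):
\begin{enumerate}
\item any function which depends only on the restriction of $h_P$ to a fixed cone $\tau$ of $\Sigma$
\item the function $P\mapsto\chi(\{u: h_P(u)\le 0\})$.
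\end{enumerate}
\end{cor}
\begin{proof}
Let $\sum a_k[P_k]=0$. For (1) apply the lemma at a point $u\in\tau$ where distinct linear functions among the $h_{P_k}|_\tau$ take distinct values. For (2) note that the lemma gives $\sum a_k[\{h_{P_k}\le0\}]=0$.
\end{proof}

\begin{lemma}\label{two}
Let $P$, $Q$, $P\cup Q$ and $P\cap Q$ be in $S(\Sigma)$. On each cone of $\Sigma$ one of the non-negative functions $h_P-h_{P\cap Q}$ and $h_Q-h_{P\cap Q}$ vanishes identically.
\end{lemma}
\begin{proof}
By Lemma \ref{crit} we have $h_{P\cap Q}=\min(h_P,h_Q)$. Hence one of the two functions vanishes at a relative interior point of the cone, and it is linear and non-negative on the cone.
\end{proof}

\begin{example}\label{plane}\rm
Let $\Sigma$ be the fan of ${\bf P}^2$, with rays $-e_1$, $-e_2$, $e_1+e_2$. Any two rays lie in a common cone, so in Lemma \ref{two} one of $P$, $Q$ contains the other. There are no segments in $S(\Sigma)$, so there are no non-trivial subdivisions. Thus every function satisfies (b) and (c). The triangle $P=\{x,y\ge0,\ x+y\le3\}$ has a cover by the three lattice triangles cut out by $x\ge1$, by $y\ge1$ and by $x+y\le2$. The function equal to $1$ on $P$ and to $0$ elsewhere does not satisfy (d).
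\end{example}

\begin{example}\label{hirz}\rm
Let $\Sigma$ be the smooth projective fan with rays $-e_1$, $e_1+e_2$, $\pm e_2$. For $P\in S(\Sigma)$ put $a=-h_P(-e_1)$ and $b=h_P(e_1+e_2)$, let $l$ be the height of $P$ and set $f(P)=abl$. All segments in $S(\Sigma)$ are horizontal, so $f$ vanishes on points and segments. In a subdivision of a polygon all interior edges are horizontal. Hence the cells have the same $a$ and $b$ as the polygon and their heights add up, so $f$ satisfies (b). The trapezoids $\{0\le y\le1,\ x\ge a,\ x+y\le b\}$ with $(a,b)=(0,3)$ and $(1,4)$ have union $(0,4)$ and intersection $(1,3)$. Therefore $f$ does not satisfy (c).
\end{example}

We will use two facts from toric geometry \cite[Proposition 11.1.6 and Theorem 11.1.9]{CLS}. A star subdivision of a projective fan is projective. Any projective fan has a smooth projective refinement which contains all its smooth cones; we call such a refinement a {\em resolution}.

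\subsection{Unions of two polytopes and subdivisions}\label{sec3}
In this section $c=(1,1,1)\in\rr^3$, $H=\{u:\la u,c\ra\le0\}$ and $\{i,j,k\}=\{1,2,3\}$. The tetrahedron $T=\conv(0,3e_1,3e_2,3e_3)$ is subdivided by the three tetrahedra $T_i=\conv(0,c,3e_j,3e_k)$. Their intersections are the triangles $T_j\cap T_k=\conv(0,c,3e_i)$ and the segment $B=[0,c]$.

\begin{lemma}\label{fibre}
There is a smooth projective fan $\Sigma_1$ in $\rr^3$ such that
\begin{enumerate}
\item these eight polytopes belong to $S(\Sigma_1)$
\item if $d\notin\rr c$ and the half-plane $d^{\perp}\cap H$ is a union of cones of $\Sigma_1$, then $d$ is a multiple of some $e_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the normal fan of the Minkowski sum of the eight polytopes. Because of $B$, the half-space $H$ is a union of its cones. On $H$ the eight support functions are $3\max(0,u_l: l\in L)$ for $L\subset\{1,2,3\}$. Thus the maximal cones in $H$ are the negative orthant, the six smooth cones
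$$\cone(-e_j,\ e_i-e_j,\ e_i+e_k-2e_j)$$
and the three cones over quadrilaterals
$$\cone(-e_j,\ -e_k,\ e_i-e_k,\ e_i-e_j).$$
Perform the star subdivisions at the existing rays $e_1-e_2$, $e_2-e_3$, $e_3-e_1$. This does not change the simplicial cones, and it splits each of the last three cones along a diagonal into two smooth ones. Let $\Sigma_1$ be a resolution of the resulting fan. It has the same cones in $H$.

The rays in $\partial H$ are the $e_i-e_j$ and the $e_i+e_k-2e_j$. The boundary of a half-plane as in (2) is a pair of opposite rays, so it has the form $\pm(e_i-e_j)$. One of these, say $e_i-e_j$, is not the end of a diagonal. The only two-dimensional cone in $H$ which contains it and does not lie in $\partial H$ is $\cone(e_i-e_j,-e_j)$. Hence $d^\perp=e_k^\perp$.
\end{proof}

In $\rr^3\times\rr^2$ put $w_1=(0,-e_1)$, $w_2=(0,-e_2)$ and $w_3=(-c,e_1+e_2)$. Let $\Sigma$ be the fan whose maximal cones are $(\sigma\times0)+\cone(w_i,w_j)$, with $\sigma$ maximal in $\Sigma_1$. It is the fan of a toric bundle over ${\bf P}^2$ and is smooth and complete. Let $\Omega=\{x:\la c,x\ra\ge0\}$. For $R\in S(\Sigma_1)$ contained in $\Omega$ set
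$$\widehat R=\{(x,y): x\in R,\ y_1\ge0,\ y_2\ge0,\ y_1+y_2\le\la c,x\ra\}.$$
The support function of $\widehat R$ is linear on the cones of $\Sigma$, equals $h_R$ on $\rr^3$ and vanishes on the $w_i$. Conversely, let $P\in S(\Sigma)$ satisfy $h_P(w_i)=0$ for all $i$. Its projection $R$ lies in $S(\Sigma_1)$, it lies in $\Omega$ because $\sum w_i=(-c,0)$, and $P=\widehat R$ because the support functions agree on all rays. If $R$ is a lattice polytope then so is $\widehat R$. If $R$ has normal fan $\Sigma_1$ and lies in the interior of $\Omega$ then $\widehat R$ has normal fan $\Sigma$, so $\Sigma$ is projective.

\begin{proposition}\label{cnotb}
For $P\in S(\Sigma)$ put $f(P)=1$ if $P=\widehat R$ where $0\in R$ and the tangent cone of $R$ at $0$ is the ray $\rho=\cone(c)$. Put $f(P)=0$ otherwise. Then $f$ satisfies (c) but not (b).
\end{proposition}
\begin{proof}
For the subdivision $\widehat T=\bigcup\widehat T_i$ the only non-zero term in (\ref{ie}) is $f(\widehat B)$. Thus (b) fails.

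Let $P$, $Q$, $P\cup Q$, $P\cap Q$ be in $S(\Sigma)$. We may assume that neither of $P$, $Q$ contains the other, so that both functions in Lemma \ref{two} are non-zero. Each $w_i$ shares a cone with every ray of $\Sigma$, and therefore both functions vanish on $w_i$. So the four support functions agree on the $w_i$, and either $f$ vanishes on the four polytopes or they correspond to $R$, $R'$, $R\cup R'$, $R\cap R'$ in $\Omega$. If $0\notin R\cap R'$ the required identity is clear. Otherwise the four tangent cones at $0$ are $C$, $C'$, $E=C\cup C'$ and $C\cap C'$, and the identity is clear if one of $C$, $C'$ contains the other. Assume that this is not so. We claim that none of the four cones is $\rho$.

Since $-c\notin\Omega$, the only cones in $\Omega\cap\rr c$ are $0$ and $\rho$. Therefore $E\not\subset\rr c$. If $C=\rho$ then $E\setminus C'$ is a non-empty open subset of the convex set $E$ contained in $\rr c$, which is impossible. The same applies to $C'$.

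Suppose that $C\cap C'=\rho$. Then $\rho$ disconnects $E$, so $\dim E=2$, and $C$, $C'$ are two-dimensional cones on opposite sides of $\rr c$. Neither contains $-c$, so $C=\cone(c,d)$ and $C'=\cone(c,d')$ with $d,d'\in\Omega$. The half-plane $d^\perp\cap H$ is the normal cone of an edge of $R$, hence a union of cones of $\Sigma_1$. By Lemma \ref{fibre}, and since $d\in\Omega$, the vector $d$ is a positive multiple of some $e_i$. In the same way $d'$ is a positive multiple of some $e_j$, and $j\neq i$. This contradicts the linear independence of $c$, $e_i$, $e_j$.
\end{proof}

\subsection{Almost octahedral polytopes and inclusion-exclusion}\label{sec4}
Consider the cube with vertices $v=(x,y,z)\in\{\pm1\}^3$. We choose a {\em diagonal} in each face. In the faces $x=\pm1$ and $z=\pm1$ it joins the two vertices with $xyz=-1$. In the faces $y=\pm1$ it joins the two vertices with $xyz=1$. Write $\|u\|=\max|u_i|$; this is the support function of the standard octahedron. For $w\in W=\{\pm e_1,\pm e_2,\pm e_3\}$ put
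$$O(w)=\{u:\la u,w\ra>\|u\|/2\}.$$

\begin{definition}
A polytope $P\subset\rr^3$ is called almost octahedral if for each $p\in P$ there is $w\in W$ such that the normal cone of $P$ at $p$ lies in $O(w)\cup\{0\}$.
\end{definition}
The normal cones of such a polytope are pointed, so it is three-dimensional.

\begin{lemma}\label{rigid}
Let $h$ be the support function of a compact convex set $K$. If $h(v+v')=h(v)+h(v')$ for each diagonal $vv'$, then $K$ is a point or a homothetic copy of the standard octahedron.
\end{lemma}
\begin{proof}
On the eight vertices write
$$h=s+\ell+\alpha yz+\beta xz+\gamma xy+\delta xyz$$
with $s$ constant and $\ell$ linear. If $q,q'$ are the other two vertices of the face with diagonal $vv'$, then
$$h(v)+h(v')=h(q+q')\le h(q)+h(q').$$
For the faces $x=\pm1$ this says that $\alpha+\delta\ge0\ge\alpha-\delta$, that is, $|\alpha|\le\delta$. The faces $z=\pm1$ give $|\gamma|\le\delta$ and the faces $y=\pm1$ give $|\beta|\le-\delta$. Hence $\alpha=\beta=\gamma=\delta=0$. On each face the convex function $h$ now agrees with $s+\ell$ at the vertices and at the center, and so on the whole face. Thus $h(u)=s\|u\|+\ell(u)$, and $s\ge0$ by convexity.
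\end{proof}

\begin{lemma}\label{near}
There is $\epsilon>0$ with the following property. Let $a_v$ be vectors with $\|a_v-v\|<\epsilon$, and let $P$ be a polytope, not a point, such that $h_P$ is linear on $\cone(a_v,a_{v'})$ for each diagonal $vv'$. Then $P$ is almost octahedral.
\end{lemma}
\begin{proof}
Otherwise there are vectors $a_v^m\to v$ and polytopes $P_m$ satisfying the hypothesis for them, with points $p_m\in P_m$ at which the condition of the definition fails. After a homothety we may assume that $p_m=0$ and that $P_m$ has diameter $1$. A subsequence converges in the Hausdorff metric to a convex set $K$ of diameter $1$. Support functions converge uniformly on bounded sets, so $K$ is an octahedron by Lemma \ref{rigid}. The normal cone of $K$ at $0$ lies in $\{u:\la u,w\ra=\|u\|\}$ for some $w\in W$. For each $m$ there is $u_m\notin O(w)$ with $\|u_m\|=1$ and $h_{P_m}(u_m)=0$. A limit point $u$ of the $u_m$ is normal to $K$ at $0$ and has $\la u,w\ra\le1/2$ and $\|u\|=1$, a contradiction.
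\end{proof}

\begin{lemma}\label{arith}
Given non-empty open cones $G_v\subset\rr^3$, there are lattice vectors $a_v\in G_v$ such that for each diagonal $vv'$ the pair $a_v,a_{v'}$ is part of a basis of $\zz^3$.
\end{lemma}
\begin{proof}
A pair is part of a basis exactly when its vector product is primitive. The diagonals form a cycle of length four and two further disjoint edges. This graph is bipartite, so we can satisfy the condition on pairs with $a_v\in\{e_1,e_2\}$. We now move the vectors into their cones one at a time, preserving this condition.

Let $a=a_v$ and let $b$ run through the vectors at the neighbors of $v$. Choose a lattice vector $a'\in G_v$ with all $\det(a',a,b)\ne0$. For a large common multiple $N$ of these determinants, $Na'+a$ lies in $G_v$. Suppose that a prime $p$ divides $(Na'+a)\times b$. Taking the scalar product with $a'$ we see that $p$ divides $\det(a',a,b)$. Then it divides $N$ and hence $a\times b$, which is impossible.
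\end{proof}

\begin{proposition}\label{thin}
There is a smooth projective fan $\Sigma$ in $\rr^3$ such that every member of $S(\Sigma)$ is a point or is almost octahedral.
\end{proposition}
\begin{proof}
For each face of the cube, move the two ends of its diagonal by a small $\eta>0$ in the direction of the outer normal of this face. The diagonal becomes the locus where the corresponding signed coordinate is maximal, so it is an edge of the convex hull of the new points. For small $\eta$ the boundary of this hull is therefore the triangulation of the cube by the diagonals. It is simplicial, so it keeps its combinatorial type under small perturbations.

By Lemma \ref{arith} we can choose a rational perturbation, with vertices within $\epsilon$ of those of the cube, such that the cones over the six diagonals are smooth. The cones over its faces form a projective fan, namely the normal fan of the polar polytope. A resolution $\Sigma$ of this fan contains the six cones, and Lemma \ref{near} applies.
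\end{proof}

\begin{lemma}\label{interior}
Let $\Sigma$ be as in Proposition \ref{thin} and let $P=\bigcup P_i$ be a cover in $S(\Sigma)$. Then every interior point of $P$ is an interior point of some $P_i$.
\end{lemma}
\begin{proof}
Suppose that $0$ is interior to $P$ but to no $P_i$. Consider only the $i$ with $0\in P_i$, and let $C_i$ and $N_i\neq0$ be the tangent and the normal cone of $P_i$ at $0$. The $C_i$ cover $\rr^3$. For $x$ in the unit sphere $S^2$ let $J(x)=\{i:x\in C_i\}$, and for $w\in W$ let
$$U_w=\{x\in S^2: N_i\subset O(w)\cup\{0\}\mbox{ for all }i\in J(x)\}.$$
These sets are open, since $J(x')\subset J(x)$ for $x'$ near $x$. They cover $S^2$. Indeed, $P_{J(x)}$ contains $0$ and a positive multiple of $x$, so it is almost octahedral, and its normal cone at $0$ contains $N_i$ for all $i\in J(x)$.

Let $\lambda_w$ be a partition of unity subordinate to the $U_w$ and put $\phi(x)=\sum\lambda_w(x)w$. For $i\in J(x)$ and a non-zero $u\in N_i$ we have
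$$\la u,\phi(x)\ra>0\ge\la u,x\ra.$$
Hence $\phi(x)\neq0$ and the map $S^2\to S^2$ obtained by normalizing $\phi$ has no fixed points. It is then homotopic to the antipodal map, so it is surjective.

For a vertex $v$ of the cube choose $x$ such that $\phi(x)$ is a positive multiple of $v$, and choose $i(v)\in J(x)$. Then $\lambda_w(x)>0$ for $w=v_1e_1,v_2e_2,v_3e_3$. Therefore every non-zero $u\in N_{i(v)}$ satisfies
\begin{equation}\label{corner}
v_ju_j>\|u\|/2\qquad(j=1,2,3).
\end{equation}
Let $v$ run through $(1,1,-1)$, $(1,-1,1)$, $(-1,1,1)$. In each case (\ref{corner}) gives $u_1+u_2+u_3>0$. So $x_0=-(1,1,1)/\sqrt3$ lies in $C_{i(v)}$, and $J(x_0)$ contains the three indices $i(v)$. By (\ref{corner}) each $w\in W$ is negative on the non-zero vectors of one of these three cones $N_{i(v)}$. Thus $x_0$ lies in no $U_w$, a contradiction.
\end{proof}

\begin{proposition}\label{dnote}
Let $\Sigma$ be as in Proposition \ref{thin}. Put $f(P)=1$ if $0$ is an interior point of $P$ in $\rr^3$, and $f(P)=0$ otherwise. Then $f$ satisfies (d) but not (e).
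\end{proposition}
\begin{proof}
The right hand side of (\ref{ie}) is $1-\prod(1-f(P_i))$. It equals $f(P)$ by Lemma \ref{interior}.

Let $Q$ be a lattice polytope with normal fan $\Sigma$ and vertices $q_1,\dots,q_m$. For $J\subset\{1,\dots,m\}$ let $Q_J$ be the Minkowski sum of the $Q-q_j$, $j\in J$, so that $Q_\emptyset=\{0\}$. For each $u$ one of the numbers $h_{Q-q_j}(u)$ is zero, and so $\prod_j(1-t^{h_{Q-q_j}(u)})=0$. By Lemma \ref{crit},
$$\sum_J(-1)^{|J|}[Q_J]=0.$$
Apply the function of Corollary \ref{strong}(2) to this relation. Its value on $Q_\emptyset$ is $\chi(\rr^3)=-1$. For $J\ne\emptyset$ the polytope $Q_J$ is three-dimensional and contains $0$, so $\{h_{Q_J}\le0\}$ is a pointed cone which is zero exactly when $0$ is an interior point. The value on $Q_J$ is therefore $f(Q_J)$. Since $f(Q_\emptyset)=0$ we conclude that $\sum_J(-1)^{|J|}f(Q_J)=1$.
\end{proof}

\begin{theorem}\label{main}
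There is a smooth projective fan $\Sigma$ such that, both on $S(\Sigma)$ and on $S_\zz(\Sigma)$, there are integer valued functions which satisfy
\begin{enumerate}
\item (d) but not (e)
\item (b) and (c) but not (d)
\item (b) but not (c)
\item (c) but not (b)
\item (a) but neither (b) nor (c).
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{dnote}, Examples \ref{plane} and \ref{hirz} and Proposition \ref{cnotb} give the first four functions on four different smooth projective fans. Let $\Sigma$ be their product. It suffices to extend each function from its factor to $\Sigma$; the fifth function is then the sum of the third and the fourth.

The members of $S(\Sigma'\times\Sigma'')$ are the products $P'\times P''$ of members of $S(\Sigma')$ and $S(\Sigma'')$. Let $V'$ be the space containing the $P'$. Extend a function $f$ on $S(\Sigma')$ by $P\mapsto f(P\cap(V'\times0))$. A relation violated by $f$ is still violated, on the polytopes $P'\times0$. The intersection of a cover with $V'\times0$ is empty or a cover, so (c) and (d) are preserved. A member of a cover which is empty or is contained in another member can be removed without changing (\ref{ie}). After such removals the intersection of a subdivision with $V'\times0$ is a subdivision, so (b) is preserved as well.
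\end{proof}

\subsection{Fans of hyperplane arrangements}\label{sec5}
Let $\Sigma$ be the fan cut out by hyperplanes $v_1^\perp,\dots,v_m^\perp$, where the $v_j$ are lattice vectors, and assume that it is smooth. The members of $S(\Sigma)$ are the polytopes all of whose edges are parallel to some $v_j$. For $v=v_j$ and $I=[0,v]$ consider the identity
\begin{equation}\label{seg}
f(P+2I)+f(P+v)=f(P+I)+f(P+v+I),\qquad P\in S.
\end{equation}

\begin{lemma}\label{segl}
Each of (b) and (c) implies (\ref{seg}).
\end{lemma}
\begin{proof}
The polytopes $P+I$ and $P+v+I$ have union $P+2I$ and intersection $P+v$. This proves the claim for (c), and also for (b) when $v$ is not parallel to the affine span of $P$. If it is parallel, let $Q$ be $P+v$ or $P+I$. These two polytopes have the same facets $F_k$ with outer normals positive on $v$. The polytope $Q+I$ is subdivided by $Q$ and the prisms $F_k+I$. The intersections of two or more cells have the form $F_J$ or $F_J+I$ and are empty or in $S$. By (b), $f(Q+I)-f(Q)$ depends only on the $F_k$, which gives (\ref{seg}).
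\end{proof}

The last step in the next proof is the usual Stanley--Reisner computation of the equivariant $K$-ring of a smooth toric variety \cite{VV}.

\begin{theorem}\label{arr}
For a smooth fan of a hyperplane arrangement, and for either choice of $S$, the conditions (b), (c), (d) and (e) are equivalent.
\end{theorem}
\begin{proof}
By Lemma \ref{segl} it is enough to deduce (e) from (a) and (\ref{seg}). Let $L$ be the group of functions which are linear on the cones of $\Sigma$, and integral in the lattice case. The convex ones form a monoid $L^+$, which we identify with $S$. Put $z_j(u)=\max(0,\la u,v_j\ra)$ and $z=\sum z_j$. For any $h\in L$ and large $k$ the function $h+kz$ is strictly convex, that is, it is the support function of a polytope with normal fan $\Sigma$.

Identity (\ref{seg}) says that the linear extension of $f$ to $\zz[L^+]$ vanishes on the ideal generated by the elements $(t^{z_j}-1)(t^{z_j}-t^{v_j})$. Since $t^{v_j}$ is invertible, so is $t^{z_j}$ in the quotient $A$ by this ideal. Hence $A$ is also a quotient of $\zz[L]=\zz[L^+][t^{-z}]$, and we regard $f$ as a homomorphism on $A$.

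For a primitive ray generator $\rho$ let $D_\rho\in L$ be $1$ on $\rho$ and $0$ on the other rays. We claim that if $\rho$, $\rho'$ lie in no common cone then
\begin{equation}\label{quad}
f\big(t^h(1-t^{-sD_\rho})(1-t^{-s'D_{\rho'}})\big)=0
\end{equation}
for all $h\in L$ and all $s,s'$, integral in the lattice case. Changing $h$, we may assume that $s,s'>0$. In $A$ the element $t^{-kz}$ is an integral combination of the $t^g$ with $g\in L^+$. So we may replace $h$ by $h+kz+g$ and assume that the four functions in (\ref{quad}) are strictly convex.

The polytope $P'$ of $h-sD_\rho$ is obtained from the polytope $P$ of $h$ by cutting off a slab with a hyperplane. All the intermediate functions are strictly convex, so the slab is $\conv(F\cup F')$, where $F$ and $F'$ are the facets of $P$ and $P'$ with normal $\rho$. Its edges lie in edges of $P$ or $P'$, and thus it belongs to $S$. By (a),
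$$f(P)-f(P')=f(\conv(F\cup F'))-f(F').$$
The facets $F$ and $F'$ depend only on $s$ and on the restriction of $h$ to the cones containing $\rho$. They do not change when $h$ is replaced by $h-s'D_{\rho'}$, and (\ref{quad}) follows.

If some rays lie pairwise in common cones, then no hyperplane of the arrangement strictly separates two of them, and they all lie in the smallest cone containing their sum. Expanding $t^h=\prod_\rho(1+(t^{h(\rho)D_\rho}-1))$ and using (\ref{quad}) we therefore get
$$f(P)=\sum_{\tau\in\Sigma}f\Big(\prod_{\rho\in\tau}(t^{h_P(\rho)D_\rho}-1)\Big).$$
Each summand satisfies (e) by Corollary \ref{strong}(1).
\end{proof}

Condition (a) cannot be added to this list. Let $V=\{x\in\rr^{\zz/8}:\sum x_p=0\}$, with the lattice of integral vectors, and take for the $v_j$ the roots $e_p-e_q$. Then $\Sigma$ is the permutohedral fan and $S(\Sigma)$ consists of the generalized permutohedra in $V$. Their tangent cones are generated by roots.

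Let $C$ be the cone generated by the eight roots $e_b-e_a$ with $a$ even and $b=a\pm1$, which correspond to the edges of an $8$-cycle. It spans $V$. Up to a factor there is one linear relation between its generators, with four positive and four negative coefficients. No cancellation occurs in a non-negative combination of the generators, so they are the only roots in $C$.

\begin{proposition}
Put $f(P)=1$ if $0\in P$ and the tangent cone of $P$ at $0$ is $C$, and $f(P)=0$ otherwise. On generalized permutohedra in $V$ this function satisfies (a) but neither (b) nor (c).
\end{proposition}
\begin{proof}
Let $Z$ be the Minkowski sum of the segments $[0,r]$ over the generators $r$ of $C$, and let $v=e_0-e_2$. Since $\pm v\notin C$, the only non-zero term of (\ref{seg}) for $P=Z-v$ is $f(Z)$. By Lemma \ref{segl}, (b) and (c) fail.

Consider a cut of $P$ by a hyperplane $H$. The required identity is clear unless $0\in P\cap H$ and the tangent cone $E$ of $P$ at $0$ has points strictly on both sides of $H$. In this case we show that none of the cones $E$, $E\cap H^{\pm}$, $E\cap H$ is $C$. All four are generated by roots, and the last one does not span $V$.

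Suppose that $E=C$. Then $E\cap H$ has dimension $6$, so $H$ contains six generators and the other two lie on opposite sides of it. A positive combination of these two lies in $E\cap H$ and so is a non-negative combination of the six. There is no such relation.

Suppose that $E\cap H^+=C$, so that $F=E\cap H$ is a facet of $C$. The generators in $F$ span $H$. Hence they are the edges of two complementary arcs $U$, $U'$ of the cycle, and $H=\{\sum_{p\in U}x_p=0\}$. The two remaining generators lie on the same side of $H$. Interchanging the arcs if necessary, they are $r_k=e_{b_k}-e_{a_k}$, where $b_1,b_2$ are the ends of $U$ and $a_1,a_2$ are the ends of $U'$. On the other side of $H$ the cone $E$ contains a root $r=e_p-e_q$ with $q\in U$ and $p\in U'$. Then
$$r_k+r=(e_{b_k}-e_q)+(e_p-e_{a_k})\in F.$$
Each generator of $F$ is supported on $U$ or on $U'$, so each of the two summands lies in $C$ and is zero or a generator. Thus $q$ is equal or adjacent to both ends of $U$, and $p$ is equal or adjacent to both ends of $U'$. Each arc then has at most three vertices, while together they have eight.
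\end{proof}

\end{document}
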